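# A short proof of Pakovich's theorem on commuting rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a rational function of degree at least two that is not a Lattès map and is not conjugate to $z^{\pm d}$ or $\pm T_d$. Pakovich proved that the functions commuting with $B$, taken modulo iterates of $B$, form a finite group, and that this group is a quotient of the fundamental group of a finite graph built from functional decompositions. We give a short proof by counting points in fibres. Ritt's theorem on common iterates and the finiteness theorems used in the original proof are not assumed. The cases needed there come out as consequences.

## 1. Introduction

All rational functions are complex and non-constant, and $\mathbb P$ is the Riemann sphere. We write $FG$ for the composition $F\circ G$, $B^n$ for the $n$-th iterate, and $\deg_yF$ for the local degree at $y$. Rational functions are surjective, so they can be cancelled on the right.

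A function $B$ of degree $d\ge2$ is *special* if it is a Lattès map or is conjugate to $z^{\pm d}$ or $\pm T_d$. Let $C_B$ be the monoid of rational functions commuting with $B$. Identify $X,Y\in C_B$ when $XB^i=YB^j$ for some $i,j\ge0$. Since $B$ is central in $C_B$, the classes form a monoid $G_B$.

The passage from $VU$ to $UV$ is an *elementary transformation*. Let $[B]$ be the set of functions obtained from $B$ by chains of these. It is a union of conjugacy classes. The graph $\Gamma_B$ is defined as follows.

* Its vertices are fixed representatives of the conjugacy classes in $[B]$, one of which is $B$.
* Each pair $(U,V)$ for which $VU$ and $UV$ are vertices gives an edge, and $(V,U)$ gives the same edge.
* This edge has *label* $U$ when traversed from $VU$ to $UV$, and label $V$ in the opposite direction. Loops also have these two orientations.

A path whose successive edges have labels $U_1,\dots,U_k$ has label $U_k\cdots U_1$. Paths are concatenated from right to left.

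**Theorem** (Pakovich [P1]). *Let $B$ be non-special of degree $d\ge2$.*

1. *$G_B$ is a finite group.*
2. *The labels of closed paths at $B$ are exactly the elements of $C_B$, and taking labels induces an epimorphism $\pi_1(\Gamma_B,B)\to G_B$.*
3. *The graph $\Gamma_B$ is finite.*
4. *$G_A\cong G_B$ for every $A\in[B]$.*

*Moreover, the order of $G_B$ and the size of $\Gamma_B$ are bounded in terms of $d$ alone.*

Parts 1 and 2 are the main result of [P1]. Parts 3 and 4 accompany it there, and bounds in terms of $d$ go back to [P2].

### Previous proofs

The proof in [P1] rests on three substantial results.

* **Ritt's theorem** [R], reproved by Eremenko [E]: a function of degree at least two commuting with a non-special $B$ shares an iterate with $B$.
* **The finiteness theorem of [P2]**: $C_B$ is a finite union of sets $\{X_jB^k:k\ge0\}$. That paper uses minimal holomorphic maps of orbifolds, generalized Lattès maps, a genus bound for curves $F(x)=G(y)$, and the classification of rational functions whose Galois closure has genus at most one.
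* **Finiteness of $[B]$ up to conjugacy**, deduced in [P3] from McMullen's theorem on multiplier spectra [Mc].

For non-special $B$, the first and third results can also be derived from [P2].

The only other proof of the finiteness of $G_B$ that I know is Beaumont's [B]. It treats the larger monoid $\bigcup_nC_{B^n}$, which we do not consider. It uses Ritt's theorem, arithmetic equidistribution, a theorem of Zdunik and a specialization argument, and it is not effective.

### What is new

The contribution is the proof. All the machinery above is replaced by two elementary lemmas, applied to the normalized fibre count
$$\rho_F(x)=\frac{\#F^{-1}(x)}{\deg F},$$
where points are counted without multiplicity. Lemma 1 shows that these functions are almost preserved in suitable commutative squares. Lemma 2 shows, by rounding, that a map which almost preserves such a function is special. No Galois closures, case analysis of ramification types, Julia sets or measures are needed.

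The proof is also explicit. Let $\tau(d)$ be the number of divisors of $d$, and put
$$m=\lceil\log_2(108d^6)\rceil,\qquad N=2m\,\tau(d).$$
We show that every vertex of $\Gamma_B$ is within distance $N$ of $B$, and that every element of $G_B$ comes from a closed path of length $N$.

The plan of removing common right factors one at a time and bounding the resulting chain is Pakovich's [P2]. The formal construction of the homomorphism is from [P1]. The fibre inequality in Lemma 1 is a weak form of Abhyankar's lemma. The principle that low genus forces nearly uniform ramification appears, for example, as "almost Galois ramification" in work of Neftin and Zieve [NZ].

### Background used

We use Lüroth's theorem, the Riemann–Hurwitz formula, and the fact that a separable field extension of degree $d$ has at most $2^d$ intermediate fields. We also use two standard facts about a single map $B$ of degree at least two.

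**(E)** [Bea, §4.1] The set $E$ of points having only finitely many iterated preimages has at most two elements and satisfies $B^{-1}(E)=E$. Its points are critical.

**(S)** [M, Theorem 4.1] $B$ is special if and only if there is a function $\nu:\mathbb P\setminus E\to\{1,2,\dots\}$, equal to $1$ off a finite set, such that
$$\nu(B(y))=\deg_yB\cdot\nu(y)\quad\text{for all }y\notin E.$$

Fact (S) is the usual orbifold description of special maps and often serves as their definition. Milnor asks that $\nu=1$ off the postcritical set, which is equivalent. Indeed, special maps are postcritically finite. Conversely, every $x\notin E$ has an iterated preimage with $\nu=1$, so $\nu(x)=1$ unless $x$ is postcritical.

## 2. Weights

A *weight* is a function $r:\mathbb P\to[0,\infty)$ equal to $1$ off a finite set. For weights $r,s$ and a rational function $F$, put
$$\chi(r)=2+\sum_x\bigl(r(x)-1\bigr),\qquad \|r-s\|=\sum_x|r(x)-s(x)|,\qquad F^*r(y)=\deg_yF\cdot r(F(y)).$$
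Both $F^*r$ and $\rho_F$ are weights. Directly from the definitions,
$$(FG)^*=G^*F^*,\qquad \|F^*r-F^*s\|=\deg F\cdot\|r-s\|,\qquad \rho_{FG}\le\rho_F\le1,$$
and $\|r-s\|=\chi(s)-\chi(r)$ whenever $r\le s$. The Riemann–Hurwitz formula $\sum_y(\deg_yF-1)=2\deg F-2$ gives
$$\chi(F^*r)=\deg F\cdot\chi(r),\qquad \chi(\rho_F)=\frac2{\deg F}. \tag{1}$$

**Lemma 1.** *Suppose that $F\tilde G=G\tilde F$, that $\mathbb C(\tilde F,\tilde G)=\mathbb C(z)$, and that $\deg\tilde G=\deg G$. Then, for all rational functions $H$ and $\tilde H$,*
$$\|\rho_{\tilde G\tilde H}-F^*\rho_{GH}\|<\frac{4\deg F}{\deg G}.$$

*Proof.* Fix $y\in\mathbb P$. The map $\tilde F$ sends $\tilde G^{-1}(y)$ into $G^{-1}(F(y))$. Suppose that $k$ distinct points $t_1,\dots,t_k$ of $\tilde G^{-1}(y)$ have the same image $x$. For $x'$ near $x$, choose $t_i'$ near $t_i$ with $\tilde F(t_i')=x'$.

Since $z\in\mathbb C(\tilde F,\tilde G)$, the map $(\tilde F,\tilde G)$ is injective off a finite set. So for generic $x'$ the points $\tilde G(t_i')$ are $k$ distinct solutions of $F(u)=G(x')$ near $y$. Hence $k\le\deg_yF$. Therefore
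$$\#\tilde G^{-1}(y)\le\deg_yF\cdot\#G^{-1}(F(y)),$$
that is, $\rho_{\tilde G}\le F^*\rho_G$.

The weights $\rho_{\tilde G\tilde H}$ and $F^*\rho_{GH}$ are thus both at most $F^*\rho_G$, and both have $\chi>0$ by (1). So each is at distance less than $\chi(F^*\rho_G)=2\deg F/\deg G$ from $F^*\rho_G$. ∎

**Lemma 2.** *Let $B$ have degree $d\ge2$, and let $r\le1$ be a weight with $\chi(r)\ge0$. If*
$$\varepsilon:=\|r-B^*r\|<\frac1{18d^5},$$
*then $B$ is special.*

*Proof.* Let $x\notin E$. Choose an iterated preimage $y_0$ of $x$ with $r(y_0)=1$, taking $y_0=x$ if $r(x)=1$. Let $y_0,y_1,\dots,y_n=x$ be its orbit up to the first visit to $x$. These points are distinct.

Put $k_j=\deg_{y_0}B^j$, so that $k_0=1$ and $k_{j+1}=k_j\deg_{y_j}B$. Then
$$\Bigl|r(y_{j+1})-\frac1{k_{j+1}}\Bigr|=\frac1{\deg_{y_j}B}\Bigl|B^*r(y_j)-\frac1{k_j}\Bigr|\le|B^*r(y_j)-r(y_j)|+\Bigl|r(y_j)-\frac1{k_j}\Bigr|.$$
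Summing along the orbit gives $|r(y_j)-1/k_j|\le\varepsilon$ for all $j$.

If $k_j\ge4$, then $r(y_j)<1/3$. Since $r\le1$ and $\chi(r)\ge0$, this happens for at most two indices $j$. Hence $k_n\le3d^2$. Setting $\nu(x)=k_n$, we obtain a function $\nu$ on $\mathbb P\setminus E$, equal to $1$ off a finite set, with
$$\nu(x)\in\{1,\dots,3d^2\},\qquad |r(x)-1/\nu(x)|\le\varepsilon.$$

For $y\notin E$, comparison with $r(y)$ and $B^*r(y)$ now gives
$$\Bigl|\frac1{\nu(y)}-\frac{\deg_yB}{\nu(B(y))}\Bigr|\le\varepsilon+\varepsilon+d\varepsilon<\frac1{9d^4}.$$
The left side is a fraction with denominator at most $9d^4$, so it is zero. By (S), $B$ is special. ∎

In particular, **elementary transformations preserve being special**. Indeed, let $VU$ be special, and put $r=1/\nu$ off $E$ and $r=0$ on $E$. The weight $s=V^*r$ satisfies $U^*s=r$. Hence $s\le1$ and $(UV)^*s=s$. Then $\chi(s)=0$ by (1), and Lemma 2 shows that $UV$ is special.

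## 3. Common right factors

Let $B$ be non-special of degree $d\ge2$, and suppose that $AX=XB$ for some rational functions $A$ and $X$. By Lüroth's theorem we can write
$$L_n:=\mathbb C(X,B^n)=\mathbb C(W_n)\quad(n\ge0),\qquad W_0=z.$$
We have $L_n\subset L_{n-1}$ and $\mathbb C(W_{n-1}B)=\mathbb C(AX,B^n)\subset L_n$. So for $n\ge1$ there are rational functions $U_n,V_n$ with
$$W_n=U_nW_{n-1},\qquad W_{n-1}B=V_nW_n.$$
It follows that $V_nU_nW_{n-1}=W_{n-1}B$ and $U_nV_nW_n=W_nB$. Thus the equations $B_nW_n=W_nB$ define functions $B_n$, and
$$B_0=B,\qquad B_{n-1}=V_nU_n,\qquad B_n=U_nV_n,\qquad W_n=U_n\cdots U_1. \tag{2}$$
This is a chain of elementary transformations, so no $B_n$ is special.

The chain has the following coprimality property:
$$\mathbb C(V_i\cdots V_n,\;U_j\cdots U_{n+1})=\mathbb C(z)\qquad(1\le i\le n<j). \tag{3}$$
To see this, compose both functions on the right with $W_n$. They become $W_{i-1}B^{n-i+1}$ and $W_j$. Now $B^n$ is a rational function of the first, and $X$ is a rational function of the second. So together they generate $L_n=\mathbb C(W_n)$, which proves (3).

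**Proposition 3.** *Assume that $X\notin\mathbb C(B)$. Then $L_n=L_N$ for all $n\ge N$. If moreover $A=B$, then $\deg X<72d^{N+6}$.*

*Proof.* Put $e_n=\deg U_n=[L_{n-1}:L_n]$. This is a divisor of $d$, and $e_1<d$ because $X\notin\mathbb C(B)$. By (3), $V_n$ generates $\mathbb C(z)$ over $\mathbb C(U_{n+1})$. The relation $U_nV_n=V_{n+1}U_{n+1}$ is an equation of degree $e_n$ for $V_n$ over that field. Hence
$$d>e_1\ge e_2\ge\cdots.$$
For the first assertion, it suffices to show that no value $e>1$ occurs more than $2m$ times.

Suppose that $e_{n-m}=\dots=e_{n+m}=e>1$ for some $n>m$. In this range $\deg U_i=e\ge2$ and $\deg V_i=d/e\ge2$. Repeated use of $U_iV_i=V_{i+1}U_{i+1}$ gives
$$\begin{aligned}
U_n\,(V_n\cdots V_{n+m-1})&=(V_{n+1}\cdots V_{n+m})\,U_{n+m},\\
V_n\,(U_n\cdots U_{n-m+1})&=(U_{n-1}\cdots U_{n-m})\,V_{n-m}.
\end{aligned}$$
In each line the two brackets have the same degree, which is at least $2^m$. By (3), Lemma 1 applies to each line, with the brackets as $\tilde G$ and $G$.

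The four brackets are left factors of $B_{n-1}^m$ or $B_n^m$, since for $k=n-1$ and $k=n$ we have
$$B_k^m=(V_{k+1}\cdots V_{k+m})(U_{k+m}\cdots U_{k+1})=(U_k\cdots U_{k-m+1})(V_{k-m+1}\cdots V_k).$$
So for $r=\rho_{B_{n-1}^m}$ and $s=\rho_{B_n^m}$, Lemma 1 yields
$$\|r-U_n^*s\|<\frac{4e}{2^m},\qquad \|s-V_n^*r\|<\frac{4d/e}{2^m}.$$
As $B_{n-1}^*=U_n^*V_n^*$, we get
$$\|r-B_{n-1}^*r\|\le\|r-U_n^*s\|+e\,\|s-V_n^*r\|<\frac{4e+4d}{2^m}\le\frac{6d}{2^m}\le\frac1{18d^5}.$$
By Lemma 2, $B_{n-1}$ is special. This contradiction proves the first assertion.

Now let $A=B$, and write $X=YW_N$. Cancelling $W_N$ in $BX=XB$ gives $BY=YB_N$. Also $\mathbb C(Y,B_N)=\mathbb C(z)$, because $YW_N=X$ and $B_NW_N=W_NB$ generate $L_{N+1}=L_N$. Since $B$ is not special, Lemmas 2 and 1 give
$$\frac1{18d^5}\le\|\rho_Y-B^*\rho_Y\|<\frac{4d}{\deg Y}.$$
Thus $\deg Y<72d^6$. Finally, $\deg W_N\le d^N$. ∎

## 4. Proof of the theorem

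We first record a routine count.

**Lemma 4.** *If $\deg A=d\ge2$, then the number of $X\in C_A$ with $\deg X\le D$ is bounded in terms of $d$ and $D$.*

*Proof.* Let $Z_0$ be the set of fixed points of $A$, and put $Z_k=A^{-k}(Z_0)$. Then $Z_k\subset Z_{k+1}$ and $\#Z_k\le(d+1)d^k$. Every $X\in C_A$ maps $Z_k$ into itself.

There are $d+1\ge3$ fixed points counted with multiplicity. By (E), at most two lie in $E$, and those are simple because they are critical. So some fixed point has infinitely many iterated preimages, and the sets $Z_k$ increase strictly. In particular $\#Z_{2D}>2D$.

Distinct functions of degree at most $D$ agree at no more than $2D$ points. Hence $X$ is determined by the self-map it induces on $Z_{2D}$. ∎

**Part 1.** Write $X\in C_B$ as $X=X_0B^k$ with $k$ maximal. Then $X_0\notin\mathbb C(B)$, and $X_0\in C_B$ by right cancellation. Proposition 3 and Lemma 4 bound the number of such $X_0$ in terms of $d$. So $G_B$ is finite, of order bounded in terms of $d$.

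Right cancellation holds in $G_B$: for $X,Y,Z\in C_B$, the equality $XZB^i=YZB^j$ gives $XB^iZ=YB^jZ$, and so $XB^i=YB^j$. A finite monoid with right cancellation is a group.

In particular, *for every $X\in C_B$ the function $X^{|G_B|}$ is an iterate of $B$*. This is Ritt's theorem.

**Part 2.** Each edge satisfies $(UV)U=U(VU)$. So the label $X$ of a path from $B$ to a vertex $A$ satisfies $AX=XB$, and closed paths have labels in $C_B$.

Inserting an edge followed by its reverse at a vertex $A$ inserts the factor $A$ into the label. By the relation $AX=XB$, this just multiplies the whole label on the right by $B$. Hence labels induce a homomorphism $\pi_1(\Gamma_B,B)\to G_B$.

For surjectivity we use the following observation.

> $(*)$ Let $A$ be a vertex. Suppose that $AX=XB$, that $X\notin\mathbb C(B)$, and that $B^l\in\mathbb C(X)$ for some $l\ge0$. Then $X$ is the label of a path of length $N$ from $B$ to $A$.

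Indeed, $L_n=\mathbb C(X)$ for $n\ge l$, so $L_N=\mathbb C(X)$ by Proposition 3. We may therefore take $W_N=X$, and then $B_N=A$. For $0<n<N$, replacing $W_n$ by $\mu W_n$, with $\mu$ a Möbius transformation, conjugates $B_n$ by $\mu$. So we may arrange that every $B_n$ is a vertex, and then (2) is the required path.

Now let $X=X_0B^k\in C_B$ be as in Part 1. Since $X_0^{|G_B|}$ is an iterate of $B$, $(*)$ shows that $X_0$ is the label of a closed path. So is $B$, by the loop $(U,V)=(B,z)$. Hence so is $X$.

**Part 3.** Let $A$ be a vertex. Take any chain of elementary transformations $V_iU_i\to U_iV_i$, $1\le i\le l$, from $B$ to $A$. The function $X=U_l\cdots U_1$ satisfies $AX=XB$ and $V_1\cdots V_lX=B^l$.

Write $X=X_0B^k$ with $k$ maximal. Comparing degrees gives $k\le l$. Cancelling $B^k$ gives $AX_0=X_0B$ and $B^{l-k}\in\mathbb C(X_0)$. By $(*)$, $A$ is within distance $N$ of $B$.

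It remains to bound, in terms of $d$, the number of pairs $(U,V)$ such that $VU=A$ and $UV$ is a vertex. The field $\mathbb C(U)$ lies between $\mathbb C(A)$ and $\mathbb C(z)$, so there are at most $2^d$ choices for it. Two pairs with the same field have the form $(U,V)$ and $(\mu U,V\mu^{-1})$ with $\mu$ Möbius. The vertices $UV$ and $\mu UV\mu^{-1}$ are conjugate, hence equal. So $\mu\in C_{UV}$, and Lemma 4 with $D=1$ bounds the number of such $\mu$.

**Part 4.** It suffices to treat $B=VU$ and $A=UV$. The map $X\mapsto UXV$ sends $C_B$ to $C_A$ and satisfies
$$U(XB)V=(UXV)A,\qquad (UXV)(UYV)=(UXYV)A.$$
So it induces a homomorphism $G_B\to G_A$. By symmetry, $Y\mapsto VYU$ induces a homomorphism $G_A\to G_B$. The two composites are $X\mapsto XB^2$ and $Y\mapsto YA^2$, which induce the identity maps. ∎

## References

[Bea] A. F. Beardon, *Iteration of Rational Functions*, Graduate Texts in Mathematics 132, Springer, 1991.

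[B] A. Beaumont, *On the centralizers of endomorphisms of the projective line*, arXiv:2512.13523.

[E] A. Eremenko, *Some functional equations connected with the iteration of rational functions*, Leningrad Math. J. 1 (1990), 905–919.

[Mc] C. McMullen, *Families of rational maps and iterative root-finding algorithms*, Ann. of Math. 125 (1987), 467–493.

[M] J. Milnor, *On Lattès maps*, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 9–43; arXiv:math/0402147.

[NZ] D. Neftin and M. E. Zieve, *Monodromy groups of product type*, arXiv:2403.17168.

[P1] F. Pakovich, *Commuting rational functions revisited*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1808.02774.

[P2] F. Pakovich, *Finiteness theorems for commuting and semiconjugate rational functions*, Conform. Geom. Dyn. 24 (2020), 202–229.

[P3] F. Pakovich, *Recomposing rational functions*, Int. Math. Res. Not. (2019); arXiv:1610.06411.

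[R] J. F. Ritt, *Permutable rational functions*, Trans. Amer. Math. Soc. 25 (1923), 399–448.
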